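# Gelation without Percolation in Cluster-Cluster Aggregation Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diffusion-limited and reaction-limited cluster-cluster aggregation are studied analytically in a two-dimensional box of side $L$. We use the rule of one bond per collision, for which the simulations of Hasmy and Jullien suggested a percolation transition. It is proved that the gel point is not a percolation threshold at any concentration. The gel time grows at least as a power of $L$. By then the small clusters have been swept out of every part of the box, and almost all particles belong to clusters whose mass is at least a power of $L$. At full concentration, the gelling cluster has no hole of area below $L^{1-o(1)}$, and almost all particles lie in clusters of mass-counting dimension 2 over a diverging range of lengths.

## I. Introduction

Cluster-cluster aggregation [1,2] is the standard model for the flocculation and gelation of colloids. Clusters diffuse as rigid bodies and stick when they collide, either at once (diffusion-limited aggregation, DLCA) or with a small probability (reaction-limited aggregation, RLCA). The first cluster to extend across the box is the gelling cluster G, and it appears at the gel time $t_g$.

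It is natural to ask whether this event is a percolation transition [3]. Hasmy and Jullien [4] simulated a planar model in which each collision creates at most one bond, a rule due to Kolb [5]. For $L\le240$ they measured the percolation dimension $1.89$ for G beyond a crossover length, which vanished near concentration $0.5$. They proposed that the process is an irreversible form of percolation. Percolation exponents have also been reported off lattice and with other sticking rules [6–8]. On the other hand, simulations indicate that $t_g$ diverges with the box size in DLCA [9]. They also indicate that the largest cluster grows discontinuously as a function of the number of mergers [10].

Rigorous results are recent. Berger, Procaccia and Sharon [11] treated one dimension. The closest work is that of Berger, Procaccia, Schmid and Sharon [12], who proved that the one-bond model on $\mathbb Z^d$ has no infinite cluster at any finite time when the mobility is $(\text{mass})^{-\alpha}$ with $\alpha\ge0$. This does not decide the question. Critical planar percolation has no infinite cluster either, yet it spans large boxes.

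In this paper we prove that the gel point of the model of Ref. [4] is not a percolation threshold. The result holds for every concentration, every sticking probability, and every mobility exponent $\alpha=1/D$ with $1\le D<2$. This includes the DLCA and RLCA values $D=1.45$ and $D=1.65$. At full concentration we also obtain results on the shape of the clusters. We do not determine the fractal dimension of G itself.

## II. The Model

The box is the $L\times L$ square lattice with periodic boundary conditions. It contains $N=cL^2$ unbonded particles on distinct sites, with $0<c\le1$ fixed. Their initial positions are arbitrary.

A cluster $C$ of mass $|C|$ attempts a move at rate
$$r(C)=|C|^{-\alpha},\qquad 0<\alpha\le1,$$
in one of the four lattice directions $e$, chosen uniformly. A *contact* in direction $e$ is a particle $x\in C$ such that $x+e$ belongs to another cluster. Let $w_e(C)$ be the number of these contacts.

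If $w_e(C)=0$, the cluster moves by $e$. Otherwise it stays in place, one contact is chosen uniformly, and a bond is created there with probability $p\in(0,1]$. We then call $C$ the *projectile* and the other cluster the *target*. The sequence of configurations is that of the algorithm of Ref. [4], with $p=1$ for DLCA and $p\ll1$ for RLCA.

The bonds of a cluster form a tree, so the cluster can be unrolled onto $\mathbb Z^2$, uniquely up to translation. Let $\ell(C)$ be the side of the smallest lattice square containing the unrolled cluster. Then $\ell(C)\le|C|\le\ell(C)^2$. The gel time $t_g$ is the first time at which some cluster G has $\ell(\mathrm G)\ge L$.

Each cluster has a *root*. Initially every particle is a root, and after a merger the root of the target is kept. A *hole* of $C$ is a nearest-neighbor connected component of its complement in the box. For points of $\mathbb Z^2$, $|x|$ is the maximum norm.

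The letters $A$ and $\kappa$ denote positive constants that do not depend on $L$ and may change from line to line. An event holds *with high probability* if its probability tends to 1 as $L\to\infty$. It holds *with overwhelming probability* if, for any prescribed $k$, the constants can be chosen so that it fails with probability at most $L^{-k}$. Polynomially many events of the second kind may be intersected.

The tools are standard: exponential supermartingales, random walk estimates [13], and the sparsity of contracted planar graphs, familiar from spanning tree algorithms [14].

## III. Results and Discussion

We begin with the gel time.

**Theorem 1.** *Let $1/2<\alpha\le1$. There are $\gamma>0$ and $u<1$, depending only on $\alpha$, such that for all $c$ and $p$, with high probability every cluster has $\ell\le L^u$ up to time $L^\gamma$. In particular $t_g>L^\gamma$. One may take $\gamma=1/25$ for $\alpha=1/1.45$, and $\gamma=1/48$ for $\alpha=1/1.65$.*

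The idea is that short projectiles can extend a cluster only at a limited speed, while long ones rarely move. Fix $1\le R\le L$, and call a projectile $P$ *long* if $\ell(P)>R$ and *short* otherwise. For a cluster $K$ with root $z$, let $H(K)$ be the sum of $\ell(P)$ over the long projectiles that the cluster of $z$ has absorbed as a target.

**Lemma 1.** *Let $t\ge1$. With overwhelming probability, every cluster $K$ that exists before or at time $t$ satisfies*
$$\ell(K)\le A\log L\,\bigl(tR^{2-\alpha}+H(K)\bigr).\tag{1}$$

*Proof.* Follow a particle $z$ as long as it is a root, and unroll its cluster $K$ with $z$ at the origin. In these coordinates $K$ changes only by absorbing projectiles. Put
$$Z=\sum_{x\in K}e^{|x|/R}.$$

For a short cluster $P$ touching $K$, let $v(P)$ be a particle of $K$ adjacent to $P$ for which $|v(P)|$ is largest. Absorbing $P$ increases $Z$ by at most $A|P|e^{|v(P)|/R}$.

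Group these clusters according to $q/2<\ell(P)\le q$, where $q=1,2,4,\dots$ and $q<2R$. A cluster in group $q$ is absorbed at rate at most $2q^{-\alpha}$. Tile $\mathbb Z^2$ by $q\times q$ squares $Q$, and let $Q^*$ be the concentric square of side $3q$. Unroll each $P$ next to $v(P)$. These copies are disjoint, and those with $v(P)\in Q$ lie in $Q^*$. Their total mass is therefore at most $9q^2$.

The weight $e^{|x|/R}$ varies by a bounded factor on $Q^*$. If $K$ meets $Q$ and is not contained in $Q^*$, then it has at least $q$ particles in $Q^*$, because it is connected. If $K\subset Q^*$, then $Q^*$ contains the origin, and there are only nine such squares. Each site lies in nine squares $Q^*$, so
$$\sum_{P\text{ in group }q}|P|\,e^{|v(P)|/R}\le A(qZ+q^2).$$
Summing over the groups, the drift of $W=Z+R$ due to short projectiles is at most $\lambda W$, where $\lambda=AR^{1-\alpha}\log L$.

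A long projectile multiplies $W$ by at most $2L^2e^{\ell(P)/R}$. For large $L$ this is at most $\exp(3\ell(P)\log L/R)$. Hence
$$Y_s=W_s\exp\bigl(-\lambda s-3H_s\log L/R\bigr),$$
set to zero once $z$ ceases to be a root, is a nonnegative supermartingale with $Y_0\le2L$. By the maximal inequality, with overwhelming probability $\sup_sY_s\le L^A$ for every $z$. Since $e^{|x|/R}\le W$ for each $x\in K$, taking logarithms gives (1). ∎

*Proof of Theorem 1.* Define
$$S(R)=\max_{s\le t}\ \sum_{C\text{ at time }s:\ \ell(C)>R}\ell(C).$$
Always $S(R)\le L^2$. Suppose that, except with probability $L^{-k}$, all clusters up to time $t$ obey
$$\ell(K)\le R'/2+AH(K)\log L.\tag{2}$$
Then a cluster with $\ell(K)>R'$ has $\ell(K)\le2AH(K)\log L$. Clusters present at the same time have different roots. So $S(R')$ is at most $2A\log L$ times the total length of all long projectiles up to time $t$.

A cluster with $\ell>R$ has $r\le R^{-\alpha}$. The expectation of this total length is thus at most $tR^{-\alpha}\,\mathbb E S(R)$, and
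$$\mathbb E S(R')\le A\,tR^{-\alpha}\log L\;\mathbb E S(R)+L^{2-k}.\tag{3}$$

By Lemma 1 we may use (3) with $R'=AtR^{2-\alpha}\log L$. Take $t=L^\gamma$ and iterate from $R_0=1$. This gives $R_j=L^{\gamma g_j+o(1)}$, where
$$g_0=0,\qquad g_{j+1}=1+(2-\alpha)g_j.$$
With $\sigma_J=\sum_{j<J}g_j$, the recursion yields
$$g_J=J+(1-\alpha)\sigma_J.\tag{4}$$

For $\alpha<1$ the $g_j$ grow geometrically, so $\sigma_J/g_J\to1/(1-\alpha)>2$. For $\alpha=1$ this ratio is $(J-1)/2$. We can therefore fix $J$ and $\gamma$ with
$$2/\sigma_J<\gamma<1/g_J.\tag{5}$$
Then $R_J\le L^u$ for some $u<1$.

Apply (3) $J$ times with $k=J+3$, which makes the additive errors $o(1)$. By Markov's inequality and (4),
$$\mathbb P\bigl(S(R_J)>0\bigr)\le\frac{\mathbb E S(R_J)}{R_J}\le L^{2+\gamma(J-\alpha\sigma_J-g_J)+o(1)}+o(1)=L^{2-\gamma\sigma_J+o(1)}+o(1).$$
This tends to zero by (5).

For $\alpha=1/1.45$ one has $g_8<24.8$ and $\sigma_8>54$. For $\alpha=1/1.65$ one has $g_9<47.95$ and $\sigma_9>98$. The stated values of $\gamma$ thus satisfy (5). ∎

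We next examine what happens to the small clusters during this long wait. Fix $\gamma\in(0,1]$ and put $\xi=L^{\gamma/2}$.

**Theorem 2.** *With overwhelming probability, for all $t\ge L^\gamma$ and all $m\le\xi$, every square of side $\xi$ meets at most $Am^\alpha\log^3L$ clusters of mass at most $m$ at time $t$.*

*Proof.* We use two preliminary facts.

*Encounters.* Suppose two clusters of mass at most $m$ contain particles at distance at most $\delta$, where $1\le\delta\le L$. Then, with probability at least $\kappa/\log L$, one of them takes part in a merger within time $\tau=\delta^2m^\alpha$.

Indeed, until one of them is blocked or becomes a target, the separation of the two particles is a simple random walk of rate at least $2m^{-\alpha}$. For a rate-one planar walk started within distance $\delta$ of the origin, the expected time spent at the origin up to time $2\delta^2$ is at least $\kappa$. For a walk started at the origin it is at most $A\log(1+\delta)$. Both bounds follow from the local central limit theorem [13].

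The free walk therefore hits the origin within time $\tau$ with probability at least $\kappa/\log L$. Two particles cannot share a site, so in that case the free motion is interrupted first. An interruption produces a bond with probability at least $p$.

*Confinement.* Let $T\ge L^\gamma$. With overwhelming probability, any particle whose cluster has mass at most $m$ at a time $s\le2T$ has moved by at most $A\sqrt{T\log L}$ by time $s$.

The sum of the steps attempted by its cluster is a martingale with unit jumps and rate at most 1, so it obeys this bound. The true displacement differs from that sum by at most the number of blocked attempts. Each blocked attempt creates a bond with probability $p$, and fewer than $m$ have done so. With overwhelming probability their number is at most $A(m+\log L)\le A\sqrt T$.

Now fix $m$, a square $B$ of side $\xi$, and a time $T=2^iL^\gamma\le2L^2$ with $i\ge0$. Mark the particles that start within distance $A\sqrt{T\log L}+m$ of $B$. Let $n(s)$ count the clusters of mass at most $m$ that consist entirely of marked particles.

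The function $n$ is nonincreasing. If $h$ counted clusters take part in mergers during some interval, then $n$ drops by at least $h/2$. On the confinement event, every cluster of mass at most $m$ that meets $B$ during $[T,2T]$ is counted. Moreover, up to time $T$ all counted clusters lie in a fixed square $B'$ of area at most $AT\log L$.

Let $\delta$ be the integer part of $\bigl(T/(A_1m^\alpha\log^2L)\bigr)^{1/2}$, where $A_1$ is a large constant. Cover $B'$ by $n_0\le Am^\alpha\log^3L$ squares of side $\delta$.

If $n(s)\ge2n_0$ and the counted clusters lie in $B'$, we can form $n(s)/4$ disjoint pairs of them, each pair meeting a common small square. The encounter estimate then gives
$$\mathbb E\bigl[n(s+\tau)\mid\text{past up to }s\bigr]\le(1-\kappa/\log L)\,n(s).$$
The interval $[0,T]$ contains at least $\lfloor A_1\log^2L\rfloor$ periods of length $\tau$. Iterate the inequality, discarding the histories in which either condition has failed. The probability that confinement holds and $n(T)\ge2n_0$ is then at most $L^{2-\kappa A_1}$.

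A union bound over $m$, $B$ and $T$ finishes the proof. For the last value of $T$, which exceeds $L^2$, all particles are marked, so the monotonicity of $n$ covers all later times. ∎

Now take $\alpha>1/2$ and $\gamma$ as in Theorem 1. Call a cluster *small* if its mass is at most $m_0=L^{\gamma/8}$, and *large* otherwise. Since $t_g>L^\gamma$, Theorem 2 applies at the gel time.

**Corollary.** *For all $c$ and $p$, the following hold with high probability.*

*(a) At $t_g$, the fraction of particles in small clusters is at most $L^{-3\gamma/4+o(1)}$.*

*(b) At $t_g$, at most $|\mathrm G|L^{-\gamma/4+o(1)}$ particles of small clusters lie within distance $\xi$ of G.*

*(c) At $t_g$, the holes of area at most $m_0$, taken over all large clusters, have total area at most $(1-c+o(1))L^2$.*

*(d) At time $L^\gamma$, all but $O(L^{2-\gamma/8})$ of the $N-1$ bonds have been created, while the largest cluster has mass at most $L^{2u}=o(N)$.*

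*Proof.* By Theorem 2, each square of side $\xi$ contains at most $L^{\gamma/4+o(1)}$ particles of small clusters. Covering the box with such squares gives (a).

The cluster G is connected and has $\ell\ge L$. As in Lemma 1, its $\xi$-neighborhood is therefore covered by $A|\mathrm G|/\xi$ such squares. This gives (b).

For (c), a hole $h$ of area at most $m_0$ in a large cluster $C$ cannot meet another large cluster $C'$, since it would contain all of $C'$. Suppose $h$ met such a hole $h'$ of $C'$. Each would be contained in the other, so $h=h'$. A site outside $h$ and adjacent to it would then belong to both $C$ and $C'$, which is impossible. These holes are thus disjoint from one another and from all large clusters, and (c) follows from (a).

For (d), there are at most $N/m_0$ large clusters and at most $L^{2-3\gamma/4+o(1)}$ small ones. The number of bonds is $N$ minus the number of clusters. The mass bound is Theorem 1. ∎

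These properties rule out a percolation threshold. Critical planar percolation has no infinite cluster [15], so the fraction of particles in clusters heavier than $m_0$ tends to zero. By (a), it tends to one here. A crossover length that depends only on $c$ cannot remove this difference, and (b) shows that the neighborhood of G is no exception.

The shapes of the large clusters differ as well. Percolation scaling predicts that holes of area up to $m$ occupy an area of order $m^{5/96}$ per particle of a large cluster. By (c), the average of this quantity stays below $(1-c)/c+o(1)$ even for $m=L^{\gamma/8}$.

Finally, the process ends with a single cluster. Hence (d) proves, for the one-bond rule, the discontinuous transition observed numerically in Ref. [10].

More can be said at $c=1$, which lies in the range of concentrations where Ref. [4] proposes percolation scaling at large lengths. Here the clusters partition the box and do not move. (A cluster with $w_e=0$ is translated onto itself. This can happen only after $t_g$ and leaves the partition unchanged, so we ignore it.)

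Let $w(C)=\sum_ew_e(C)$ be the perimeter, and put $\rho(C)=w(C)/|C|$. The mass-counting function $M_C(l)$ is the number of particles of $C$ in the $l\times l$ square centered at $x$, averaged over $x\in C$.

**Theorem 3.** *Let $c=1$ and $0<\alpha\le1$. There is $\kappa>0$ such that the following hold with high probability.*

*(a) $L^{\alpha-o(1)}\le t_g\le AL^{2\alpha}\log L$. At $t_g$ every cluster has mass at least $L^{1-o(1)}$, and every hole of G has area at least $L^{1-o(1)}$.*

*(b) At $t_g$ and at all later times, the clusters with $\rho>(\log L)^{-\kappa}$ contain at most $L^2(\log L)^{-2\kappa}$ particles in total. Every other cluster satisfies*
$$M_C(l)=(1-o(1))\,l^2\qquad\text{uniformly for }l\le(\log L)^{\kappa/3}.$$

We first need two estimates.

**Lemma 2.** *Let $c=1$. With overwhelming probability a single cluster remains at time $AL^{2\alpha}\log L$. Moreover, at every time $s$ at which there are at least two clusters, every cluster satisfies*
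$$r(C)\le A\log L/s,\tag{6}$$
$$w(C)\le A\log L\,\min_ew_e(C)\qquad\text{if }\ell(C)<L.\tag{7}$$

*Proof.* Note that $w_e=w_{-e}$. A cluster that is not the whole box is thus blocked in at least two directions, and becomes a projectile at rate at least $pr/2$.

Suppose all masses are at least $2^i$, where $2^{i+1}\le L^2$. With overwhelming probability, every cluster of mass below $2^{i+1}$ merges within a further time $A2^{i\alpha}\log L$. All masses are then at least $2^{i+1}$. Summing these times proves (6) and the first assertion.

For (7), give each ordered pair of neighboring sites $(x,y)$ a Poisson clock of rate $1/4$ with uniform marks in $[0,1]$. Let $C$ be the cluster of $x$. A tick creates a bond if $y\notin C$ and the mark is below $p\,r(C)/w_{y-x}(C)$. This reproduces the dynamics.

Up to time $1/2$, the bonds are contained in a bond percolation of parameter less than $1/4$. Comparison with a subcritical branching process shows that all clusters then have mass at most $A\log L$, with overwhelming probability.

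The edge $xy$ is certainly a bond at time $1/2$ if the clock $(x,y)$ has had a mark below $p$ and the seven other clocks on edges at $x$ have been silent. This event has a fixed positive probability, and such events are independent for nonadjacent sites $x$. So, with overwhelming probability, every straight row of $A\log L$ parallel edges contains a bond from time $1/2$ on.

Consequently no cluster ever has a straight run of more than $A\log L$ contacts in one direction. If $\ell(C)<L$, the right end of each maximal run of upward contacts gives a horizontal contact, and different runs give different contacts. The number of upward contacts is therefore at most $A\log L$ times the number of horizontal ones. Exchanging the axes gives the reverse inequality, and (7) follows. ∎

*Proof of Theorem 3(a).* Repeat the proof of Lemma 1 for $R<L$, now with
$$Z=\sum_{x\in K,\ x+e\notin K}e^{|x|/R},$$
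the sum running over the boundary edges $(x,e)$ of the unrolled cluster. Stop the process if (6) or (7) fails.

A short projectile $P$ attaches through a given boundary edge at rate at most $r(P)/(4w_e(P))$, where $e$ is the direction of its attempt. It adds at most $w(P)$ terms to $Z$, each at most a constant times the weight of that edge. By (6) and (7), the drift due to short projectiles is at most $\lambda(s)Z$, where
$$\lambda(s)=A\log L\,\min(1,A\log L/s),\qquad \int_0^{L^3}\lambda(s)\,ds\le A\log^3L.$$

A long projectile multiplies $Z$ by at most $5L^2e^{\ell(P)/R}$. A particle farthest from the root always contributes a term to $Z$. The same supermartingale argument therefore gives (2), and hence (3), with $R'=AR\log^3L$.

Let $t\ge1$ and start from $R_0=t^{1/\alpha}e^{\sqrt{\log L}}$. In each application of (3), the factor multiplying $\mathbb E S(R)$ is at most $e^{-(\alpha/2)\sqrt{\log L}}$. After $J=\lceil(6/\alpha)\sqrt{\log L}\,\rceil$ steps we have $\mathbb E S(R_J)=O(1/L)$ and
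$$R_J\le t^{1/\alpha}\Theta,\qquad \Theta=\exp\bigl((\log L)^{2/3}\bigr).$$
Thus, whenever $t^{1/\alpha}\Theta<L$,
$$\mathbb P\bigl(\text{some cluster has }\ell>t^{1/\alpha}\Theta\text{ by time }t\bigr)=O(1/L).\tag{8}$$

This gives $t_g\ge(L/2\Theta)^\alpha$ with high probability. The upper bound on $t_g$ and the lower bound on the masses follow from Lemma 2. Every hole of G is a union of clusters, so it obeys the same lower bound. ∎

For part (b) we use the quantities
$$F(C)=\frac{w(C)^2}{|C|}=|C|\rho(C)^2,\qquad \Psi=\sum_CF(C),\qquad U=\sum_Cr(C)F(C).$$

Consider two adjacent clusters sharing $a$ edges, with masses $m\le m'$. Unprimed symbols refer to the lighter one, with ties broken by a fixed rule. Their merger lowers $\Psi$ by
$$\Delta=\frac{mm'(\rho-\rho')^2}{m+m'}+\frac{4a(w+w'-a)}{m+m'}\ \ge\ \frac m2(\rho-\rho')^2+2a\min(\rho,\rho'),\tag{9}$$
where we used $a\le(w+w')/2$. In particular $\Psi$ is nonincreasing.

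**Lemma 3.** *In every configuration, the expected rate of decrease of $\Psi$ is at least $pU/384$.*

*Proof.* The pair above merges at rate at least $pra/(4w)$. Put $\rho_+=\max(\rho,\rho')$, and call the pair *similar* if $\rho_+\le2\min(\rho,\rho')$.

For a pair that is not similar, (9) gives $\Delta\ge m\rho_+^2/8$. Its contribution to the rate of decrease is at least $p\,ra\rho_+/32$.

For a similar pair, (9) gives $\Delta\ge a\rho_+$. For any $\varepsilon>0$, its contribution is at least
$$\frac p4\,r\rho_+\frac{a^2}{w}\ \ge\ \frac p4\bigl(2\varepsilon\,ra\rho_+-\varepsilon^2r\rho_+w\bigr).$$
Since $\alpha\le1$, either member $X$ of a similar pair satisfies
$$r\rho_+w\le m^{1-\alpha}\rho_+^2\le4r(X)F(X).$$

The adjacency graph of the clusters is a simple graph embedded in the torus. By Euler's formula, each of its subgraphs has a vertex of degree at most 6. Removing such vertices one at a time assigns every pair to one of its members, with at most six pairs per cluster. Hence the sum of $r\rho_+w$ over similar pairs is at most $24U$.

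On the other hand, $r\ge r'$ gives
$$\sum_{\text{all pairs}}ra\rho_+\ \ge\ \frac12\sum_{\text{all pairs}}a(r\rho+r'\rho')=\frac U2.$$
For $\varepsilon\le1/16$ the total rate of decrease is therefore at least $(p/4)(\varepsilon-24\varepsilon^2)U$. Take $\varepsilon=1/48$. ∎

*Proof of Theorem 3(b).* Fix two times $t<t'$. In any merger,
$$F(\text{lighter cluster})\le4F(\text{projectile})+8\Delta.$$
This is immediate if the projectile is the lighter cluster or if $\rho\le2\rho'$. In the remaining case, (9) gives $\Delta\ge m\rho^2/8$.

The expected sum of $F(\text{projectile})$ over the mergers in $(t,t']$ is at most $\mathbb E\int_t^{t'}U\,ds$. Let $V$ be the sum of $F(\text{lighter cluster})$ over these mergers. By Lemma 3,
$$\mathbb E V\le A\,\mathbb E\bigl[\Psi(t)-\Psi(t')\bigr].\tag{10}$$

Take a cluster $K$ at time $t'$ and trace it back to time $t$, always following the heavier partner. This writes $K$ as the union of a cluster $X$ present at time $t$ and lighter partners $P_1,\dots,P_n$. We have $w(K)\le w(X)+\sum_iw(P_i)$. If $|K|\ge4|X|$, the Cauchy–Schwarz inequality gives
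$$F(K)\le\frac{2w(X)^2}{|K|}+\frac{2\bigl(\sum_iw(P_i)\bigr)^2}{|K|}\le\frac12F(X)+2\sum_iF(P_i).$$
Thus, if every mass at time $t'$ is at least four times every mass at time $t$,
$$\Psi(t')\le\tfrac12\Psi(t)+2V.\tag{11}$$

Choose times $t_j=\Theta^{\alpha3^j}$ for $1\le j\le j_*$, where $j_*$ is the largest integer with $\Theta^{3^{j_*}+1}<L$. Then $j_*\ge\kappa\log\log L$, and (8) gives $t_{j_*}<t_g$ with high probability.

By (8), the masses at $t_j$ are at most $\Theta^{2\cdot3^j+2}$. By (6), those at $t_{j+1}$ are at least $\Theta^{3^{j+1}}/(A\log L)^{1/\alpha}$. So (11) applies to consecutive times, except with probability $O(1/L)$. Since $\Psi\le16L^2$, combining (10) and (11) and rearranging gives
$$\mathbb E\Psi(t_{j+1})\le(1-\kappa)\,\mathbb E\Psi(t_j)+AL.$$

Iterate this inequality, apply Markov's inequality, and decrease $\kappa$. With high probability,
$$\sum_C|C|\rho(C)^2\le L^2(\log L)^{-4\kappa}$$
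at time $t_{j_*}$, and hence at all later times. This proves the first assertion of (b).

Finally, if the $l\times l$ square centered at $x\in C$ is not contained in $C$, then it contains a boundary edge of $C$. Each edge lies in at most $l^2$ such squares. Therefore
$$l^2\bigl(1-l^2\rho(C)\bigr)\le M_C(l)\le l^2,$$
which proves the second assertion. ∎

A critical percolation cluster has holes of all sizes. By part (a), the gelling cluster at $c=1$ has none below area $L^{1-o(1)}$. Part (b) shows that, for almost all the matter, the homogeneous regime noticed at small lengths in Ref. [4] does not end at a fixed crossover length. Its range diverges with the box.

The sticking probability enters all these proofs only through constants and the exponent $\kappa$. The conclusions therefore hold for RLCA with any fixed $p>0$, as well as for DLCA.

## IV. Conclusion

We have shown that planar cluster-cluster aggregation with one bond per collision does not gel through a percolation threshold, at any concentration, when $1/2<\alpha\le1$. The gel time is at least a power of $L$, and the population of small clusters that accompanies a percolation threshold has disappeared long before it. This replaces the percolation picture of Ref. [4]. It also excludes the critical behavior that the finiteness theorem of Ref. [12] left possible. At $c=1$ the gelling cluster has no small holes, and almost all particles lie in locally compact clusters.

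Some questions remain open. The fractal dimension of G is not determined, because Theorem 3(b) is guaranteed to apply to G only if its mass exceeds $L^2(\log L)^{-2\kappa}$. For $c<1$ we have proved neither local compactness nor the gel-time bound for $\alpha\le1/2$. The estimates are asymptotic, so they do not conflict with effective exponents measured at $L\le240$. They also do not cover models in which every contact becomes a bond, where a true percolation transition may occur.

## References

1. P. Meakin, Phys. Rev. Lett. **51**, 1119 (1983).
2. M. Kolb, R. Botet and R. Jullien, Phys. Rev. Lett. **51**, 1123 (1983).
3. D. Stauffer and A. Aharony, *Introduction to Percolation Theory* (Taylor & Francis, 1994).
4. A. Hasmy and R. Jullien, *Percolation in cluster-cluster aggregation processes*, arXiv:cond-mat/9504054.
5. M. Kolb, J. Phys. A **19**, L263 (1986).
6. J.-C. Gimel, D. Durand and T. Nicolai, Phys. Rev. B **51**, 11348 (1995).
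7. M. Rottereau, J.-C. Gimel, T. Nicolai and D. Durand, Eur. Phys. J. E **15**, 133 (2004).
8. W. R. Heinson, A. Chakrabarti and C. M. Sorensen, Phys. Rev. E **95**, 052109 (2017).
9. R. Jullien and A. Hasmy, *Fluctuating bond aggregation: a model for chemical gel formation*, arXiv:cond-mat/9504041.
10. Y. S. Cho and B. Kahng, Phys. Rev. E **84**, 050102(R) (2011); Y. S. Cho, Y. W. Kim and B. Kahng, arXiv:1210.1610.
11. N. Berger, E. B. Procaccia and D. Sharon, *On one-dimensional Cluster cluster model*, arXiv:2507.03552.
12. N. Berger, E. B. Procaccia, D. Schmid and D. Sharon, *Cluster-Cluster model in $\mathbb Z^d$*, arXiv:2608.05105.
13. G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010).
14. D. Cheriton and R. E. Tarjan, SIAM J. Comput. **5**, 724 (1976).
15. H. Kesten, *Percolation Theory for Mathematicians* (Birkhäuser, 1982).
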